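\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{d^K_\mu}
\newcommand{\dP}{d^K_{\mu_P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Dgm}{\mathrm{Dgm}}

\title{Dimension-Free Topological Inference on Kernel Density Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We approximate the Gaussian kernel distance of any measure, in any dimension, within a factor $1+\eps$ by structures whose size depends only on $\eps$. This improves the constant-factor approximation of Phillips, Wang and Zheng. A power distance with $\exp(\Theta(1/\eps))$ sites is sufficient, and sometimes necessary, to approximate the function at every point. To approximate its sublevel sets up to homotopy, the right number of sites is $\exp(\Theta(\log^2\frac1\eps))$. To approximate only its persistence diagram, the right size of a filtered complex is $\exp(\Theta(\log\frac1\eps\log\log\frac1\eps))$. We also give an algorithm for the diagram whose running time is polynomial in the number of points and the dimension, and quasi-polynomial in $1/\eps$.
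\end{abstract}

\section{Introduction}

The superlevel sets of a kernel density estimate are a standard model for the shape of noisy data. Outliers barely move them, and their persistent homology records clusters, loops and voids at all density thresholds at once. Computing this homology is another matter. A grid has size exponential in the dimension, and a complex built on the data points can miss features, since even the densest location may be far from every data point.

Phillips, Wang and Zheng~\cite{PWZ} approached the problem through the kernel distance, whose sublevel sets are these same sets. They approximated it within a constant factor by a power distance, whose sublevel sets are unions of balls. In this paper we reduce the factor to $1+\eps$, and we determine how large such an approximation has to be.

\subsection{Kernel Density Estimates and the Kernel Distance}

The kernel in~\cite{PWZ} is $K(p,x)=\sigma^2\exp(-\|p-x\|^2/2\sigma^2)$. Our statements are invariant under scaling, so we set $\sigma=1$. For probability measures $\mu,\nu$ on $\R^d$, let $\kappa(\mu,\nu)=\iint K\,d\mu\,d\nu$ and
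\[
D_K(\mu,\nu)^2=\kappa(\mu,\mu)+\kappa(\nu,\nu)-2\kappa(\mu,\nu).
\]
This is the distance between the images of $\mu$ and $\nu$ in a Hilbert space with inner product $\kappa$. We identify a point with its Dirac mass, and write $\mu_P$ for the uniform measure on a finite set $P$. The \emph{kernel density estimate} and the \emph{kernel distance} of $\mu$ are
\[
f(x)=\kappa(\mu,x),\qquad \dK(x)=D_K(\mu,x)=\sqrt{1+\kappa_0-2f(x)},\qquad\text{where }\kappa_0=\kappa(\mu,\mu).
\]
We ignore the trivial case of a Dirac mass $\mu$, so $\dK>0$ everywhere.

For a function $g$, let $(g)^r=\{g\le r\}$. Its persistence diagram $\Dgm(g)$ is that of this filtration, over a fixed field, and we call its points $(b,e)$ \emph{bars}. As in~\cite{PWZ}, $d_B^{\ln}$ is the bottleneck distance after taking logarithms of both coordinates.

\subsection{Approximating the Kernel Distance: A Review}

For a set $P$ of $n$ points, the construction of~\cite{PWZ} adds an approximate minimizer $\hat p_+$ of $\dP$ and uses
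\[
g(x)^2=\min_{p\in P\cup\{\hat p_+\}}\big(D_K(p,x)^2+\dP(p)^2\big).
\]
Theorem 3.1 there states that $\dP/\sqrt2\le g\le\sqrt{71}\,\dP$. The resulting bound on the diagram of a weighted Rips filtration is $d_B^{\ln}\le\ln(2\sqrt{71})$. The time bound for $\hat p_+$ is exponential in $d$, and it depends on the spread and the median concentration of $P$. The authors ask whether these last two dependences can be removed, and how to approximate the diagram by other means without a low-dimensional grid. They also show that one site already gives a constant factor. So a large constant factor need not reveal any topology.

Boissonnat and Dutta~\cite{BD} and Dutta and Dutta~\cite{DD} give low-dimensional embeddings that preserve persistent homology nearly exactly. The filtration they preserve is that of the power distance, so the constant gap to $\dK$ remains.

The work closest to ours is by Carlsson and Carlsson~\cite{CC}. They show that the superlevel sets of $f$ are exactly unions of infinitely many balls centered at mean-shift points, and they build finite alpha complexes by sampling these balls. We use their balls. Our contribution is to choose few of them with a guarantee, and to show that fewer cannot do.

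Sampling $O(\eps^{-2})$ points and placing a net in their span gives a dimension-free additive approximation, of size $\exp(\tilde O(\eps^{-2}))$; see~\cite{PP} for covers of this size. For the distance to a measure, M\'erigot~\cite{Mer} proved lower bounds on the size of approximating power distances. For smooth functions in a fixed dimension, Buhovsky et al.~\cite{BPPPSS} bound the number of long bars by polynomial approximation, following Yomdin. We borrow that idea in Section~\ref{sec:bars}.

\subsection{Our Results}

Throughout, $0<\eps\le1/20$ and $L=\ln(1/\eps)$. All implied constants are absolute, and the lower bounds are for sufficiently small $\eps$.

A \emph{scaled power distance} with $N$ sites $s_1,\dots,s_N\in\R^d$ is a function
\[
g(x)=\sqrt{\min_{i}\big(a_iD_K(s_i,x)^2+b_i\big)},\qquad a_i>0,\ b_i\ge0 .
\]
Each $(g)^r$ is a union of at most $N$ closed Euclidean balls, or is all of $\R^d$. The coefficients $a_i$ are needed. If $a_i=1$ and $b_i=\dK(s_i)^2$ as in~\cite{PWZ}, then $g/\dK\le1$ at the sites, while its limit at infinity tends to $\sqrt3$ as $\kappa_0\to0$.

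\begin{theorem}[Function values]\label{thm:point}
For every probability measure $\mu$ on $\R^d$, some scaled power distance $g$ with $e^{O(1/\eps)}$ sites satisfies $\dK\le g\le(1+\eps)\dK$. There are finite point sets for which $e^{\Omega(1/\eps)}$ sites are necessary.
\end{theorem}

Topology needs far fewer sites. Call $g$ an \emph{$\eps$-model} of $\dK$ if $g\ge\dK$ and there is a homotopy $\Phi_t:\R^d\to\R^d$, $t\in[0,1]$, with $\Phi_0$ the identity and
\[
\dK\circ\Phi_t\le\dK,\qquad g\circ\Phi_t\le g,\qquad g\circ\Phi_1\le(1+\eps)\dK .
\]
The function of Theorem~\ref{thm:point} is the special case in which $\Phi_t$ moves nothing.

\begin{theorem}[Sublevel sets]\label{thm:model}
For every probability measure $\mu$ on $\R^d$, some scaled power distance $g$ with $e^{O(L^2)}$ sites is an $\eps$-model of $\dK$. Its weighted \v{C}ech filtration $\check C(g)$ satisfies
\[
d_B^{\ln}\big(\Dgm(\dK),\Dgm(\check C(g))\big)\le\ln(1+\eps).
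\]
There are finite point sets for which every such model has $e^{\Omega(L^2)}$ sites.
\end{theorem}

Finally we drop all geometric requirements. Call a bar $(b,e)$ \emph{long} if $e\ge(1+\eps)b$.

\begin{theorem}[Persistence diagram]\label{thm:bars}
For every probability measure $\mu$ on $\R^d$, $\Dgm(\dK)$ has at most $e^{O(L\ln L)}$ long bars, all in homological degree $O(L)$. Some filtered simplicial complex with $e^{O(L\ln L)}$ simplices has a diagram within $d_B^{\ln}$-distance $\ln(1+\eps)$ of $\Dgm(\dK)$. There are finite point sets for which both the number of long bars and the size of every such complex are $e^{\Omega(L\ln L)}$.
\end{theorem}

In particular, the number of long bars is bounded independently of $n$ and $d$, but by no polynomial in $1/\eps$.

The first two constructions are algorithmic (Section~\ref{sec:algo}). They give the diagram in all degrees in time $O(n^2d)+nd\,e^{O(L^3)}$, and they answer both questions above. The same tools find a $(1-\eps)$-approximate mode of $f$ in time $d\,n^{O(\log\log n)}$ for fixed $\eps$. The best earlier bound we know is $d\,n^{O(\log n)}$; see~\cite{LLMPT,LMW}.

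\section{Near-Critical Points are Few}

All three upper bounds rest on one fact. Where $f\ge e^{-h}$, the points with small gradient can be covered as if they formed a set of dimension $O(h)$.

\subsection{Properties of the Log-Density}

Let $F=-\ln f$. For $x\in\R^d$, let $\nu_x$ be the probability measure $K(p,x)\,d\mu(p)/f(x)$. Let $m(x)$ be its mean, the \emph{mean-shift} of $x$, and let $C(x)$ be its covariance. We have $F(x)=\frac12\|x\|^2-\psi(x)$, where $\psi(x)=\ln\int e^{\langle x,p\rangle-\|p\|^2/2}d\mu(p)$ is smooth and convex. Differentiating gives
\[
\nabla F(x)=x-m(x),\qquad \nabla^2F(x)=I-C(x).
\]
Define $J(x,w)=\langle x-w,m(x)-m(w)\rangle$, and the tangent paraboloid at $w$,
\[
q_w(x)=F(w)+\langle\nabla F(w),x-w\rangle+\tfrac12\|x-w\|^2 .
\]
It has its minimum at $m(w)$.

\begin{lemma}
The following properties hold.
\begin{itemize}
\item[(P1)] $\E_{p\sim\nu_x}e^{\|p-x\|^2/2}=e^{F(x)}$ and $\|\nabla F(x)\|^2+\tr C(x)\le2F(x)$. In particular $\sqrt{2F}$ is $1$-Lipschitz.
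\item[(P2)] $0\le q_w(x)-F(x)\le J(x,w)$ and $\KL(\nu_x\|\nu_w)\le J(x,w)$.
\item[(P3)] $f^2\le\kappa_0$, \ $\dK\ge1-f$, \ and $\|\nabla f\|\le\dK$.
\item[(P4)] For $\eta>0$, there is a multiset $P$ of $\lceil\eta^{-2}\rceil$ points whose kernel density estimate is within $\eta$ of $f$ everywhere. If $\mu$ has no atoms, the points can be taken distinct.
\end{itemize}
\end{lemma}
\begin{proof}
The identity in (P1) follows from the definition of $\nu_x$. Jensen's inequality then gives $\E_{\nu_x}\|p-x\|^2\le2F(x)$, and the left side is $\|\nabla F(x)\|^2+\tr C(x)$.

For (P2), both $q_w(x)-F(x)$ and $\KL(\nu_w\|\nu_x)$ equal $\psi(x)-\psi(w)-\langle m(w),x-w\rangle$. Adding the same expression with $x$ and $w$ exchanged gives $J(x,w)$.

For (P3), Cauchy--Schwarz gives $f^2\le\kappa_0$, so $(\dK)^2\ge(1-f)^2$. Since $D_K(x,y)\le\|x-y\|$, the function $\dK$ is $1$-Lipschitz, and $\nabla f=-\dK\,\nabla\dK$.

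For (P4), an independent sample $P$ of size $n$ has $\E D_K(\mu,\mu_P)^2=(1-\kappa_0)/n$. The two estimates differ by at most $D_K(\mu,\mu_P)$, again by Cauchy--Schwarz.
\end{proof}

\subsection{Nets by Stochastic Mean-Shift}

Let $Z(h,\rho)=\{x: F(x)\le h,\ \|\nabla F(x)\|\le\rho\}$.

\begin{lemma}[Net]\label{lem:net}
Let $h>0$, $0<\rho\le\sqrt{2h}$ and $0<\theta\le1$. There is a set $W$ of at most $M$ points, where
\[
\ln M=O\Big((1+h)\ln\frac{4\sqrt h}{\rho}+\frac h\theta+\ln\frac1\theta\Big),
\]
such that every $x\in Z(h,\rho)$ has some $w\in W$ with $\|x-w\|\le12\rho$ and $J(x,w)\le12\theta\rho^2$.

If $\mu=\mu_P$ with $|P|=n$, then such a set of size $M\ln(2/\delta)$ can be found with probability $1-\delta$ in time $nd\,M^{O(1)}\ln(2/\delta)$.
\end{lemma}

The proof combines Maurey's empirical method with a change of measure. Locating $m(x)$ to accuracy $r$ takes about $h/r^2$ samples from $\nu_x$. If we already know $x$ to accuracy about $r$, we can draw instead from a measure within relative entropy about $r^2$ of $\nu_x$. So halving $r$ costs a factor $e^{-O(h)}$ in probability, whatever $r$ is. The substitute measure comes from the resolvent of the monotone map $m$, as in Minty~\cite{Min}.

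\begin{proof}
Let $H=\sqrt{2h}$, $r_j=2^{1-j}H$ and $\lambda_j=\min(1,r_j/\rho)$. Let $\ell\ge1$ be the first index with $r_\ell\le\theta\rho/12$. Then
\[
\ell\le\log_2\frac{48H}{\theta\rho},\qquad \sum_{j<\ell}\frac{\rho}{r_j}\le\frac{24}\theta .
\]
Draw $y_0$ from $\mu$, and for $j=0,\dots,\ell$ do the following.
\begin{enumerate}
\item Look for a point $w_j$ with
\begin{equation}\label{eq:res}
\|m(w_j)+\lambda_jw_j-(1+\lambda_j)y_j\|\le r_j ,
\end{equation}
using the deterministic procedure of Appendix~\ref{app:net}.
\item If $j<\ell$, let $y_{j+1}$ be the average of $k_j=2\cdot4^j$ independent samples from $\nu_{w_j}$.
\end{enumerate}
The output is $w_\ell$.

Fix $x\in Z(h,\rho)$, and call $y_j$ \emph{close} if $\|y_j-m(x)\|\le r_j$. By (P1), $\tr C(x)\le H^2$. So $\nu_x$ gives mass at least $3/4$ to the ball of radius $r_0$ about $m(x)$. Since $\mu\ge e^{-h}\nu_x$, the point $y_0$ is close with probability at least $\frac34e^{-h}$.

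Suppose $y_j$ is close. Then \eqref{eq:res} holds, by Lemma~\ref{lem:gd}. Put $A=m(w_j)-m(x)$ and $B=\lambda_j(w_j-x)$. We have
\[
\|A+B\|\le r_j+\big\|(1+\lambda_j)(y_j-m(x))+\lambda_j(m(x)-x)\big\|\le4r_j .
\]
Also $\langle A,B\rangle=\lambda_jJ(x,w_j)\ge0$. Hence $\|A\|,\|B\|\le4r_j$ and $4\langle A,B\rangle\le16r_j^2$. That is,
\begin{equation}\label{eq:step}
\|m(w_j)-m(x)\|\le4r_j,\quad \|w_j-x\|\le4\max(r_j,\rho),\quad J(x,w_j)\le4r_j\max(r_j,\rho).
\end{equation}

If the $k_j$ samples were drawn from $\nu_x$, their average would have mean squared error at most $H^2/k_j=r_{j+1}^2/2$. It would then be close with probability at least $1/2$. For any event with $\mathsf P(E)\ge1/2$, the data processing inequality gives $\KL(\mathsf P\|\mathsf Q)\ge\frac12\ln(1/\mathsf Q(E))-\ln2$. By (P2) and \eqref{eq:step}, the relative entropy between our two product measures is at most
\[
k_jJ(x,w_j)\le64h\max(1,\rho/r_j).
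\]
So $y_{j+1}$ is close with conditional probability at least $\frac14\exp(-128h\max(1,\rho/r_j))$. Therefore $y_\ell$ is close with probability at least
\[
\alpha=\tfrac34\,e^{-h}\,4^{-\ell}\exp\big(-128h(\ell+24/\theta)\big).
\]

Now consider the metric
\[
\Delta(x,w)=\max\Big(\frac{\|x-w\|}{4\rho},\ \frac{3\|m(x)-m(w)\|}{\theta\rho}\Big).
\]
By \eqref{eq:step}, each $x\in Z(h,\rho)$ has $\Delta(x,w_\ell)\le1$ with probability at least $\alpha$. For points at mutual distance more than $2$ these events are disjoint. So a maximal such subset $Y\subset Z(h,\rho)$ has at most $1/\alpha$ points.

Let $W$ consist of the outputs of $\lceil\alpha^{-1}\ln(1/\alpha\delta)\rceil$ independent runs. With probability at least $1-\delta$, every point of $Y$ is within distance $1$ of $W$. Every $x\in Z(h,\rho)$ then has $\Delta(x,w)\le3$ for some $w\in W$. This means $\|x-w\|\le12\rho$ and $\|m(x)-m(w)\|\le\theta\rho$, so $J(x,w)\le12\theta\rho^2$.

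We may take $M=O(\alpha^{-2})$, which has the stated size because $h\ln(1/\theta)\le h/\theta$. Each run uses $M^{O(1)}$ samples and evaluations of $m$, and each of these takes $O(nd)$ time.
\end{proof}

\section{Power Distance from Tangent Paraboloids}\label{sec:power}

For a finite set $W\subset\R^d$, define
\[
G=\min_{w\in W}q_w,\qquad g=\sqrt{1+\kappa_0-2e^{-G}} .
\]
By (P2), $G\ge F$ and $g\ge\dK$. We have $e^{-q_w(x)}=a_wK(m(w),x)$ with $a_w=e^{-q_w(m(w))}$. Hence $g$ is a scaled power distance with sites $m(w)$, coefficients $a_w$, and $b_w=1+\kappa_0-2a_w\ge\dK(m(w))^2$. Its balls are those of~\cite{CC}.

Call $x$ \emph{accurate} if $g(x)^2\le(1+\eps)\dK(x)^2$. At such a point $g\le(1+\eps/2)\dK$. Since $\dK$ can be arbitrarily small, we treat the region where $F$ is small separately. One site will suffice there. Choose $p_0$ with $f(p_0)\ge\kappa_0$, which is possible because $\kappa_0=\int f\,d\mu$, and let $x_*=m(p_0)$.

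\begin{lemma}\label{lem:low}
For $t\le1/100$, the set $(F)^t$ is convex. If $F(x)\le1/100$, then
\[
J(x,x_*)\le1920\,F(x)\,\dK(x)^2 .
\]
\end{lemma}
\begin{proof}
Suppose $F(x)\le t$ and $F(x')\le2t$. Since $\E_{p\sim\mu}D_K(x,p)^2=2(1-f(x))\le2t$, and similarly for $x'$, Minkowski's inequality gives $D_K(x,x')\le(\sqrt2+2)\sqrt t$. Write $u=\|x-x'\|^2$, so that $D_K(x,x')^2=2(1-e^{-u/2})$. The bound forces $u\le1$. Then $D_K(x,x')^2\ge3u/4$, and so $u\le16t$. By (P1), on the segment from $x$ to $x'$ we have
\begin{equation}\label{eq:low}
\|C\|\le2F\le(\sqrt2+4)^2t\le30t\le\tfrac12 .
\end{equation}
Thus $F$ is convex on this segment, which proves the first claim.

Now let $t=F(x)$. By (P3), $F(p_0)\le-\ln\kappa_0\le2t$. On the segment from $p_0$ to $x_*$ we have $F\le q_{p_0}\le F(p_0)$, and hence $\|C\|\le4t$. Therefore
\[
\|\nabla F(x_*)\|=\|m(p_0)-m(x_*)\|\le4t\,\|\nabla F(p_0)\|\le8t^{3/2}\le t\le2\dK(x),
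\]
where the last step uses $\dK(x)\ge1-e^{-t}$. By (P3), also $\|\nabla F(x)\|\le2\dK(x)$. Apply \eqref{eq:low} with $x'=x_*$. It gives
\[
\|x-x_*\|\le2\|\nabla F(x)-\nabla F(x_*)\|\le8\dK(x),
\]
and $J(x,x_*)\le30t\|x-x_*\|^2$.
\end{proof}

Set $h_0=\eps/4000$ and $h_1=\ln(8/\eps)$.

\begin{lemma}\label{lem:acc}
Suppose $x_*\in W$. Then $x$ is accurate if $F(x)\le h_0$, if $F(x)\ge h_1$, or if $G(x)-F(x)\le\eps F(x)^2/2$.
\end{lemma}
\begin{proof}
We have $g^2-(\dK)^2=2f\,(1-e^{-(G-F)})\le2f\min(1,G-F)$. In the first case, (P2) and Lemma~\ref{lem:low} bound this by $3840h_0(\dK)^2$. In the second case it is at most $\eps/4\le\eps(1-f)^2$. In the third case it is at most $\eps fF^2\le\eps f(2\cosh F-2)=\eps(1-f)^2$. The last two cases now follow from (P3).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:point}]
For $h=2h_0,4h_0,\dots$, up to the first value that is at least $h_1$, apply Lemma~\ref{lem:net} with $\rho=\sqrt{2h}$ and $\theta=\eps h/192$. Let $W$ consist of these nets and $x_*$. There are $O(L)$ nets, and each has size $e^{O(1/\eps)}$ because $h/\theta=192/\eps$.

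By (P1), $Z(h,\sqrt{2h})=(F)^h$. So if $h/2\le F(x)\le h$, then (P2) gives
\[
G(x)-F(x)\le24\theta h=\eps h^2/8\le\eps F(x)^2/2 .
\]
By Lemma~\ref{lem:acc}, every point is accurate.
\end{proof}

\section{Topological Estimation using Few Sites}

Accuracy is only needed near critical points. Elsewhere it is enough that $g$ and $\dK$ decrease in a common direction, and the larger the gradient, the more error this tolerates.

\begin{lemma}\label{lem:descent}
Let $h\ge1$ and $F(x)\le h$. If $q_w(x)-F(x)<\|\nabla F(x)\|^2/(16h)$, then $\langle\nabla q_w(x),\nabla F(x)\rangle>0$.
\end{lemma}
\begin{proof}
Let $u=\nabla F(x)$, $\tau=1/(8h)$ and $y=x+\tau u$. By (P1), on the segment from $x$ to $y$ we have $\sqrt{2F}\le2\sqrt{2h}$, and hence $\|C\|\le8h$. So
\begin{align*}
q_w(x)+\tau\langle\nabla q_w(x),u\rangle+\tfrac12\tau^2\|u\|^2
&=q_w(y)\ge F(y)\\
&\ge F(x)+\tau\|u\|^2+\tfrac12(1-8h)\tau^2\|u\|^2 .
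\end{align*}
This rearranges to $\tau\langle\nabla q_w(x),u\rangle\ge\|u\|^2/(16h)-(q_w(x)-F(x))$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:model}]
\emph{The sites.} Let $\rho_i=2^{-i}\sqrt{2h_1}$, and let $I$ be the first index with $\rho_I\le\sqrt\eps\,h_0$. Let $W$ consist of $x_*$ and the nets of Lemma~\ref{lem:net} for $Z(h_1,\rho_i)$, $0\le i\le I$, with $\theta=1/(800h_1)$. Since $h_1$ and $I$ are $O(L)$, we have $|W|=e^{O(L^2)}$.

Suppose $x$ is not accurate. By Lemma~\ref{lem:acc}, $h_0<F(x)<h_1$. Moreover $\|\nabla F(x)\|>\rho_I$, since otherwise $G(x)-F(x)\le12\theta\rho_I^2\le\eps F(x)^2/2$. So $\rho_i/2<\|\nabla F(x)\|\le\rho_i$ for some $i$, and
\[
G(x)-F(x)\le12\theta\rho_i^2<\|\nabla F(x)\|^2/(16h_1).
\]
By Lemma~\ref{lem:descent},
\begin{equation}\label{eq:common}
\langle\nabla q_w(x),\nabla F(x)\rangle>0\quad\text{for every }w\in W\text{ with }q_w(x)=G(x).
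\end{equation}

\emph{The homotopy.} Let $\chi:\R^d\to[0,1]$ be the function $\frac2\eps(g/\dK-1)-1$, truncated to $[0,1]$. It is locally Lipschitz and vanishes at accurate points. So it is supported in $(F)^{h_1}$, which is compact because $f\to0$ at infinity. The vector field $-\chi\nabla F$ therefore has a global flow $\phi_t$.

Along this flow $F$ does not increase. Neither does $G$, which is Lipschitz with nonpositive right derivative by \eqref{eq:common}. So $\dK$ and $g$ do not increase either.

On the compact set $\{\chi=1\}$ we have $\|\nabla F\|>\rho_I$ and $0\le F\le h_1$. Hence no trajectory stays in this set during the whole time interval $[0,T]$, where $T=2h_1/\rho_I^2$. For each $x$ there is thus a $t\le T$ with $\chi(\phi_tx)<1$, and then
\[
g(\phi_Tx)\le g(\phi_tx)\le(1+\eps)\dK(\phi_tx)\le(1+\eps)\dK(x).
\]
So $\Phi_t=\phi_{tT}$ shows that $g$ is an $\eps$-model.

\emph{The diagram.} Consider the inclusions $(g)^r\subset(\dK)^r$ and the maps $\Phi_1:(\dK)^r\to(g)^{(1+\eps)r}$. Both composites are homotopic to inclusions through $\Phi_t$. On a logarithmic scale, the two persistence modules are therefore $\ln(1+\eps)$-interleaved.

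The filtration $\check C(g)$ is the nerve of the balls forming $(g)^r$. The nerve theorem for finite closed convex covers is natural under inclusions~\cite{BKRR}, so $\check C(g)$ has the persistence module of $g$. Since $\eps$ is arbitrary, it follows that all structure maps of the module of $\dK$ between distinct levels have finite rank; that is, the module is q-tame. Finally, q-tame modules that are $\delta$-interleaved have diagrams at bottleneck distance at most $\delta$~\cite{CdSGO}.
\end{proof}

\section{The Size of the Persistence Diagram}\label{sec:bars}

We count bars by counting the critical points of a random linear perturbation of $F$. Lemma~\ref{lem:net} places these points in few small balls. In each ball, $F$ is strongly convex in all but $O(h)$ directions, and B\'ezout's theorem handles the remaining ones. The proof of this local statement is in Appendix~\ref{app:count}.

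\begin{lemma}\label{lem:local}
Let $h\ge3$, $\rho=h^{-3/2}/(8\cdot10^6)$, $x_0\in Z(h,\rho)$ and $0<\eta\le1$. Draw $v$ from $N(0,\eta^2I)$. Let $N_0$ be the number of solutions of $\nabla F(x)=v$ with $\|x-x_0\|\le24\rho$ if $\|v\|\le\rho$, and let $N_0=0$ otherwise. Then $\E N_0\le(h\ln(h/\eta))^{O(h)}$.
\end{lemma}

\begin{lemma}\label{lem:rank}
Let $0<\delta\le1/20$, $\delta\le a\le1-\delta$ and $h=1+\ln(1/\delta)$. The map
\[
H_*(\{f\ge a+\delta\})\to H_*(\{f\ge a\})
\]
has rank $e^{O(h\ln h)}$, and it is zero in degrees $2h$ and above.
\end{lemma}
\begin{proof}
By (P4), choose $P$ with $n=\lceil16/\delta^2\rceil$ points whose estimate $f_P$ is within $\delta/4$ of $f$. Moving a point orthogonally towards the affine hull of $P$ increases $f_P$. So each superlevel set of $f_P$ deformation retracts onto its intersection with this hull.

We now work inside the hull, whose dimension is less than $n$, and write $F=-\ln f_P$. Let $t_0=-\ln(a+3\delta/4)$ and $t_1=-\ln(a+\delta/4)$. Then $t_1-t_0\ge\delta/2$ and $t_1\le h-1$. The map in the lemma factors through $H_*(X)$ for any $X$ with $(F)^{t_0}\subset X\subset(F)^{t_1}$.

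Let $U$ be the union of the closed balls of radius $\sqrt{2h}$ about the points of $P$. Outside the interior of $U$ we have $F\ge h$. Each component $U_i$ of $U$ has diameter at most $2n\sqrt{2h}$. Choose $o_i\in U_i$, and define $F_v(x)=F(x)-\langle v,x-o_i\rangle$ on $U_i$. With $\rho$ as in Lemma~\ref{lem:local}, let
\[
\rho'=\min\Big(\rho,\frac{\delta}{16n\sqrt{2h}}\Big),\qquad \eta=\frac{\rho'}{2\sqrt n},\qquad v\sim N(0,\eta^2I).
\]
With probability at least $3/4$ we have $\|v\|\le\rho'$, and then $|F_v-F|\le\delta/8$ on $U$.

In that case, all critical points of $F_v$ in $(F)^h$ lie in $Z(h,\rho)$. By Lemma~\ref{lem:net} with $\theta=1$, this set is covered by $e^{O(h\ln h)}$ balls of radius $12\rho$. So it is covered by as many balls of radius $24\rho$ centered in $Z(h,\rho)$. Since $\ln(1/\eta)=O(h)$, Lemma~\ref{lem:local} and Markov's inequality bound the number of these critical points by $e^{O(h\ln h)}$, except with probability $1/2$. By Sard's theorem, $F_v$ is almost surely a Morse function. Fix a $v$ with all these properties.

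Take a regular value $t\in(t_0+\delta/8,\,t_1-\delta/8)$ of $F_v$, and let $X=\{x\in U:F_v(x)\le t\}$. This is a compact subset of the interior of $U$, and $(F)^{t_0}\subset X\subset(F)^{t_1}$. By Morse theory~\cite{Mil}, $X$ is homotopy equivalent to a CW complex with one $j$-cell for each critical point of index $j$ in $X$. The index at $x$ is the number of eigenvalues of $C(x)$ that exceed $1$. By (P1), it is less than $2h$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:bars}]
If $r\le1/200$, then $F\le1/100$ on $(\dK)^r$ by (P3). So $(\dK)^r$ is convex by Lemma~\ref{lem:low}. The diagram has exactly one infinite bar, and every other bar therefore has $b\ge1/200$.

In terms of $f$, a finite long bar is an interval in $[0,1]$ of length $(e^2-b^2)/2\ge\eps/40000$. Let $\delta=\eps/10^5$. The interval contains $[i\delta,(i+1)\delta]$ in its interior, for some integer $1\le i<1/\delta$. So the bar contributes to the rank in Lemma~\ref{lem:rank} with $a=i\delta$. Summing over $i$ gives $e^{O(L\ln L)}$ long bars, all of degree $O(L)$.

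For the complex, start with a base vertex that appears at $\min\dK$. For each finite long bar $(b,e)$ of degree $q$, attach a $(q+1)$-simplex at the base vertex. Its boundary appears at $b$ and its interior at $e$. This uses $2^{O(L)}$ simplices per bar, and the resulting diagram consists of exactly the long bars. All other bars are within $\ln(1+\eps)$ of the diagonal.
\end{proof}

\section{Lower Bounds}

Each example is a continuous measure, which we discretize as follows.

\begin{lemma}\label{lem:disc}
Let $\mu$ have no atoms and let $A\subset\R^d$ be compact. There are a set $P$ of $\lceil\eps^{-2}\rceil$ points and a level $r$ such that
\[
A\subset(\dP)^r\qquad\text{and}\qquad(\dP)^{(1+\eps)r}\subset\{f\ge\min\nolimits_Af-5\eps\},
\]
where $f$ is the kernel density estimate of $\mu$.
\end{lemma}
\begin{proof}
Take $P$ from (P4) with $\eta=\eps$, and let $r=\max_A\dP\le\sqrt2$. On $(\dP)^{(1+\eps)r}$ we have $(\dP)^2\le r^2+6\eps$, so $f_P\ge\min_Af_P-3\eps$. Now use $|f_P-f|\le\eps$ twice.
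\end{proof}

If $g$ is a scaled power distance and $g\ge\dP$, then $U=(g)^{(1+\eps)r}$ is a union of balls inside $(\dP)^{(1+\eps)r}$. This is all we use about the form of $g$. So the first two lower bounds apply to any approximation by unions of balls.

\paragraph{Function values (Theorem~\ref{thm:point}).}
Let $k=\lfloor1/(200\eps)\rfloor$ and $a=\sqrt{1+1/k}$. Let $\mu$ be the Gaussian $N(0,I/k)$ on the hyperplane $\R^k\times\{0\}\subset\R^{k+1}$. Then
\[
f(x,y)=a^{-k}\exp\big(-\tfrac12(\|x\|^2/a^2+y^2)\big).
\]
Let $E_t$ be the ellipsoid $\|x\|^2/a^2+y^2\le t^2$, and apply Lemma~\ref{lem:disc} with $A=E_1$. Since $\min_Af\ge1/e$, any $g$ with $\dP\le g\le(1+\eps)\dP$ has $E_1\subset U\subset E_t$, where $t^2=1+30\eps$.

A ball in $E_t$ with center $c$ and radius $s$ has $s\le t$ and $\|c\|+s\le at$. Suppose it contains $au$, where $u$ is a unit vector in the hyperplane. Then
\[
\|c\|\ge a-t\ge\frac1{3k}-15\eps\ge44\eps .
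\]
Expanding $\|au-c\|^2\le(at-\|c\|)^2$ gives
\[
\langle u,c\rangle\ge t\|c\|-\tfrac a2(t^2-1)\ge\|c\|-22\eps\ge\|c\|/2 .
\]
The vectors $u$ with this property form at most an $e^{-k/8}$ fraction of the unit sphere of $\R^k$. So $U$ has at least $e^{k/8}=e^{\Omega(1/\eps)}$ balls.\qed

\paragraph{Sublevel sets (Theorem~\ref{thm:model}).}
Let $\mu_1$ be uniform on the circle of radius $2$ in $\R^2$. Its estimate is
\[
f_1(x)=e^{-2-\|x\|^2/2}\sum_{j\ge0}\frac{\|x\|^{2j}}{(j!)^2}=e^{-2}\big(1+\tfrac12\|x\|^2+O(\|x\|^4)\big).
\]
This is an analytic function of $\|x\|$ that tends to $0$ at infinity. So its maximum $a<1$ is attained at finitely many radii, all positive, and to finite order at each. Hence there is a constant $\beta>0$ such that, for small $\eps$, the set $V=\{f_1\ge a(1-5\sqrt\eps)\}$ lies in disjoint annuli of width $O(\eps^\beta)$, bounded away from the origin. Every disk in $V$ therefore subtends an angle $O(\eps^\beta)$ at the origin.

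Let $k=\lfloor L/(2\ln(1/a))\rfloor$, so that $a^k\ge\sqrt\eps$. Let $\mu=\mu_1^{\otimes k}$ on $\R^{2k}$. Then $f(x_1,\dots,x_k)=\prod_if_1(x_i)$. Apply Lemma~\ref{lem:disc} with $A$ a product of $k$ circles on which $f_1=a$. It gives
\[
(\dP)^{(1+\eps)r}\subset\{f\ge a^k-5\eps\}\subset V^k .
\]
Let $\vartheta:V^k\to(S^1)^k$ record the $k$ polar angles. It is a homeomorphism on $A$.

If $g$ is an $\eps$-model, then $\Phi_t(A)\subset V^k$ for all $t$, and $\Phi_1(A)\subset U$. So $\vartheta\circ\Phi_1|_A$ is homotopic to a homeomorphism of tori, and hence is onto. Thus $\vartheta(U)=(S^1)^k$. A ball in $V^k$ projects to a disk in each factor, so its image is at most an $O(\eps^\beta)^k$ fraction of the torus. Therefore $U$ has $e^{\Omega(kL)}=e^{\Omega(L^2)}$ balls.\qed

\paragraph{Persistence diagram (Theorem~\ref{thm:bars}).}
Let $k=\lfloor L/5\rfloor$, $\omega=\sqrt{2k}$ and $S(x)=\frac1k\sum_{i\le k}\cos(\omega x_i)$. Let $\mu$ have density proportional to $1+S$ on the ball of radius $7\sqrt k$ in $\R^k$. For a standard Gaussian vector $\gamma$, we have $\E S(x+\gamma)=e^{-k}S(x)$. So for $\|x\|\le2\sqrt k$,
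\[
f(x)=c\,\big(1+e^{-k}S(x)-\xi(x)\big),\qquad 0\le\xi(x)\le2\Pr[\|\gamma\|>5\sqrt k]\le2e^{-5k}.
\]
The tail bound uses $\E e^{\|\gamma\|^2/4}=2^{k/2}$. The ball has volume at most $(98\pi e)^{k/2}$, so $c\ge\frac12(49e)^{-k/2}\ge e^{-3k}$.

Let $A=\frac{2\pi}\omega\mathbb Z^k\cap[-1,1]^k$. Then $|A|\ge(\omega/2\pi)^k=e^{\Omega(L\ln L)}$. Around each point of $A$, place the axis-parallel cube of side $2\pi/\omega$. For large $k$ these cubes lie in $[-2,2]^k$, and their interiors are disjoint. We have $S=1$ on $A$, and $S\le1-2/k$ on the boundaries of the cubes. So on these boundaries $f$ falls short of $\min_Af$ by at least
\[
c\,(2e^{-k}/k-2e^{-5k})\ge e^{-4k}/k>5\eps .
\]
By Lemma~\ref{lem:disc}, the points of $A$ lie in $(\dP)^r$, and in different components of $(\dP)^{(1+\eps)r}$. This gives $|A|$ long bars in degree $0$.

Apply this with $(1+\eps)^3-1$ in place of $\eps$. The resulting bars cannot be matched to the diagonal at cost $\ln(1+\eps)$. A filtered complex has at least as many simplices as bars, so the bound for complexes follows.\qed

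\section{Algorithmic Observations}\label{sec:algo}

Let $\mu=\mu_P$ with $|P|=n$. We count operations on real numbers, including exponentials, logarithms, square roots and uniform random draws.

\begin{corollary}
With probability at least $1-\eps$, the power distances of Theorems~\ref{thm:point} and~\ref{thm:model} can be computed in time $O(n^2d)+nd\,e^{O(1/\eps)}$ and $O(n^2d)+nd\,e^{O(L^2)}$, respectively. From the second, we can compute:
\begin{itemize}
\item a point $\hat p_+$ with $\dK(\hat p_+)\le(1+\eps)\min\dK$, within the same time bound;
\item a diagram within $d_B^{\ln}$-distance $\ln(1+\eps)$ of $\Dgm(\dK)$, in further time $d\,e^{O((q+1)L^2)}$ for degrees up to $q$, or $d\,e^{O(L^3)}$ for all degrees.
\end{itemize}
\end{corollary}
\begin{proof}
Evaluating $f$ on $P$ gives $\kappa_0$ and $p_0$ in time $O(n^2d)$. The rest of each construction is $O(L)$ calls to Lemma~\ref{lem:net}, among which we divide the failure probability.

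Let $\hat p_+$ be the site with the smallest $b_w$. Then $\dK(\hat p_+)\le g(\hat p_+)=\min g\le(1+\eps)\min\dK$.

For degrees up to $q$, we need the $(q+1)$-skeleton of $\check C(g)$, which has at most $|W|^{q+2}$ simplices. The level at which a simplex $\tau\subset W$ appears is determined by $\min_x\max_{w\in\tau}q_w(x)$. This is a weighted smallest enclosing ball problem, and we solve it by trying all subsets of $\tau$. Matrix reduction then gives the diagram. By Theorem~\ref{thm:bars}, we may output the empty diagram in degrees beyond $O(L)$.
\end{proof}

\begin{corollary}
Suppose $\max f\ge\tau$ for a given $\tau>0$, and let $h=\ln(e/\tau)$; one can always take $\tau=1/n$. With probability at least $1-\eps$, a point $\hat x$ with $f(\hat x)\ge(1-\eps)\max f$ can be found in time $nd\,(h/\eps)^{O(h)}$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:net} with $\rho=\sqrt{\eps/12}$ and $\theta=1$. A maximizer $x$ of $f$ lies in $Z(h,\rho)$. So some $w\in W$ has $F(m(w))\le q_w(m(w))\le q_w(x)\le F(x)+\eps$. Return the best of the points $m(w)$.
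\end{proof}

\section{Discussion and Open Questions}

The three size bounds are tight up to the constant in the exponent. We have not tried to optimize these constants, and ours are large. The examples use a dimension that grows with $1/\eps$, so they do not limit algorithms in a fixed dimension. The running time for the diagram is not known to be optimal.

\begin{itemize}
\item Can a complex of the optimal size $e^{O(L\ln L)}$ be found in time $\mathrm{poly}(n,d)\,e^{O(L\ln L)}$? By Theorem~\ref{thm:model}, it would have to come from something other than a model by balls.
\item What is the constant in the exponent of Theorem~\ref{thm:bars}?
\item Which other kernels behave this way? Our proofs use that the measures $\nu_x$ form an exponential family, and this is special to the Gaussian.
\end{itemize}

\appendix

\section{Details on the Net Construction}\label{app:net}

We use the notation of the proof of Lemma~\ref{lem:net} and drop the index $j$. Note that $\theta/24\le\lambda\le1$. Condition \eqref{eq:res} says that $\|\nabla\Psi(w)\|\le r$, where
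\[
\Psi(w)=\psi(w)+\tfrac\lambda2\|w\|^2-(1+\lambda)\langle y,w\rangle .
\]
Let $\beta=1+144H^2/\lambda^2$. Starting from $y$, the procedure runs $\lceil(\beta/\lambda)\ln(4\beta H/\lambda r)\rceil$ steps of gradient descent on $\Psi$, with step size $1/\beta$. The number of steps is polynomial in $1+h$, $1/\theta$ and $\ell$, and so it is $M^{O(1)}$.

\begin{lemma}\label{lem:gd}
If $\|y-m(x)\|\le r$ for some $x\in Z(h,\rho)$, then the last iterate satisfies \eqref{eq:res}.
\end{lemma}
\begin{proof}
We have $\|y-x\|\le r+\rho\le3H$. By (P1), $\sqrt{2F(y)}\le4H$ and $\|\nabla\Psi(y)\|=\|m(y)-y\|\le4H$. Since $\Psi$ is $\lambda$-strongly convex, its minimizer $w^*$ is within $4H/\lambda$ of $y$.

On the ball of radius $4H/\lambda$ about $w^*$ we have $\sqrt{2F}\le12H/\lambda$. So the eigenvalues of $\nabla^2\Psi=C+\lambda I$ lie in $[\lambda,\beta]$ there. Each step therefore stays in this ball and multiplies the distance to $w^*$ by at most $1-\lambda/\beta$. The final distance is at most $r/\beta$, so the final gradient has norm at most $r$.
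\end{proof}

\section{Details on Counting Critical Points}\label{app:count}

\subsection{An Averaged B\'ezout Bound}

\begin{lemma}\label{lem:bezout}
Let $k\ge1$ and $T\ge1$. Let $Q$ be a holomorphic map from the open ball of radius $4$ in $\mathbb C^k$ to $\mathbb C^k$, real at real points, with $\|Q\|\le T$. Let $\gamma$ be a standard Gaussian vector in $\R^k$. The expected number of real solutions of $Q(\zeta)=\gamma$ with $\|\zeta\|\le1$ is at most $D^k+1$, where $D=\lceil(k+1)\log_2(4T)\rceil$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the density of $\gamma$, and let $B$ be the real unit ball. By the area formula, the expectation is
\[
\mathcal I(Q)=\int_B|\det Q'(\zeta)|\,\varphi(Q(\zeta))\,d\zeta .
\]
Let $Q_D$ be the Taylor polynomial of $Q$ of degree $D$. Almost surely $\gamma$ is a regular value of $Q_D$ on $\R^k$. The real solutions of $Q_D=\gamma$ are then isolated in $\mathbb C^k$, so B\'ezout's theorem gives $\mathcal I(Q_D)\le D^k$.

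By Cauchy's estimate, the homogeneous part of $Q$ of degree $j$ has norm at most $T(\|\zeta\|/4)^j$. So $\|Q-Q_D\|\le T2^{-D}$ for $\|\zeta\|\le2$. Applying Cauchy's estimate again, on $B$ we have $\|Q'-Q_D'\|\le T2^{-D}$ and $\|Q'\|,\|Q_D'\|\le2T$. The two determinants therefore differ by at most $k(2T)^{k-1}T2^{-D}$.

Both $\varphi$ and its Lipschitz constant are at most $(2\pi)^{-k/2}$, and $B$ has volume at most $2^k$. Hence $|\mathcal I(Q)-\mathcal I(Q_D)|\le(k+1)(2T)^{k+1}2^{-D}\le1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}

\paragraph{Complex extension.}
Let $\xi=p-x_0$ for $p\sim\nu_{x_0}$, and let $s=\|\xi\|/\sqrt h$. By (P1) and Jensen's inequality, $\E e^{s^2/2}\le e$. So $\E e^s\le e^{3/2}<4.5$. For $z\in\mathbb C^d$ with $\|z\|\le R=1/(8\sqrt h)$, and with $z\cdot\xi$ the bilinear product,
\[
|\E e^{z\cdot\xi}-1|\le\E(e^{s/8}-1)\le\tfrac18\E(e^s-1)\le\tfrac12,\qquad
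\|\E\,\xi e^{z\cdot\xi}\|\le\sqrt h\,\E se^{s/8}\le4.5\sqrt h .
\]
So $\Xi(z)=\E\,\xi e^{z\cdot\xi}/\E e^{z\cdot\xi}$ is holomorphic on this ball, with $\|\Xi\|\le9\sqrt h$. For real $z$ it equals $m(x_0+z)-x_0$. In particular $\|\Xi(0)\|\le\rho$ and $\Xi'(0)=C(x_0)$.

For $\|z\|\le R/2$, Cauchy's estimate gives $\|\Xi'(z)\|\le144h$. The Schwarz lemma then gives $\|\Xi'(z)-C(x_0)\|\le4608h^{3/2}\|z\|$. This is at most $1/4$ when $\|z\|\le r$, where $r=400\rho=h^{-3/2}/20000$.

\paragraph{Reduction to $O(h)$ variables.}
This step is a Lyapunov--Schmidt reduction. Let $E$ be the span of the eigenvectors of $C(x_0)$ with eigenvalue above $1/4$. By (P1), $k=\dim E\le8h$. Use subscripts $1$ and $2$ for components in $E$ and $E^\perp$, or in their complexifications. Then $\|\Xi_2'(z)\|\le1/2$ for $\|z\|\le r$. The equation $\nabla F(x_0+z)=v$ becomes
\[
z_1-\Xi_1(z_1,z_2)=v_1,\qquad z_2=v_2+\Xi_2(z_1,z_2).
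\]
Condition on $v_2$. We may assume $\|v_2\|\le\rho$, since otherwise $N_0=0$.

For complex $z_1$ with $\|z_1\|<r/4$, consider the map $z_2\mapsto v_2+\Xi_2(z_1,z_2)$ on the ball $\|z_2\|\le r/2$. It is a $\frac12$-contraction. Its values have norm at most $2\rho+3r/8\le r/2$, so it maps the ball to itself. Its unique fixed point $z_2(z_1)$ is a uniform limit of iterates, and so it is holomorphic in $z_1$ and real for real $z_1$. If $k=0$, this already gives $N_0\le1$.

Otherwise, for $\|\zeta\|<4$ put $z_1=r\zeta/16$ and
\[
Q(\zeta)=\big(z_1-\Xi_1(z_1,z_2(z_1))\big)/\eta .
\]
This map is holomorphic, real at real points, and bounded by $T=10\sqrt h/\eta$. Since $24\rho\le r/16$, distinct solutions counted by $N_0$ give distinct real solutions of $Q(\zeta)=v_1/\eta$ with $\|\zeta\|\le1$. The vector $v_1/\eta$ is standard Gaussian and independent of $v_2$. By Lemma~\ref{lem:bezout},
\[
\E N_0\le\lceil(8h+1)\log_2(4T)\rceil^{8h}+1=(h\ln(h/\eta))^{O(h)} .\qquad\square
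\]

\end{document}
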